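\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\DeclareMathOperator{\sgn}{sgn}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{rmk}{Remark}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\inn}{\mathrm{in}}
\newcommand{\out}{\mathrm{out}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\nphi}[1]{\lVert #1\rVert_{\phi}}

\title{A maximum principle proof of the $C^{1}$ stability criterion for 1-D quasilinear hyperbolic systems with source terms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Hayat's criterion for the existence of a basic $C^1$ Lyapunov function for a 1-D quasilinear hyperbolic system with a source term and a boundary feedback. After a change of unknowns, the interior condition is a linear differential inequality, whose positive solutions serve as barriers for the difference of two small solutions. Comparing a solution with zero and with its own time translates then gives the decay of the two terms of the Lyapunov function. No $L^p$ approximation and no regularization are needed. We also give a short proof of the converse, for $C^1$ coefficients, and show that the boundary condition we use is necessary as well. The original statement omits a square in the boundary condition, which the original proof does use. An example shows that this square cannot be dropped.
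\end{abstract}

\section*{Introduction}

Models of open channels, gas pipes and transmission lines are hyperbolic systems on an interval, and they are usually controlled at its ends. Friction, slope or leakage add a source term, which couples the waves inside the domain. Whether a given boundary feedback stabilizes a steady state then depends both on the feedback and on this coupling.

For the $C^1$ norm, Hayat \cite{H} studied this question with weighted sup norms of the solution and of its time derivative, which he called \emph{basic $C^1$ Lyapunov functions}. He showed that such a function exists under an interior condition and a boundary condition, and that the interior condition is necessary. His proof of sufficiency approximates the sup norms by $L^{2p}$ norms. It needs an algebraic lemma and estimates uniform in $p$, a second computation for the time derivative, and a density argument to return from $C^2$ to $C^1$ solutions.

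In this article we replace these steps by one maximum principle, applied to the \emph{difference} of two solutions. Such a difference is of class $C^1$, so it can be differentiated at a point of maximum. The boundary condition excludes a maximum where a wave enters the domain, and the interior condition excludes a maximum at any other point after the initial time. Time derivatives are limits of differences, so they need no separate estimate. For the converse we only bound the Lyapunov function from below by pointwise values, which avoids tracking the points where it is attained.

Section 1 describes the system, and Section 2 reviews earlier work and fixes the notations. The results are stated in Section 3 and proved in Section 4. Section 5 contains the example concerning the square in the boundary condition.

\section{Preliminary properties of the system}

Consider a strictly hyperbolic system $Y_t+F(Y)Y_x+D(Y)=0$ on $[0,L]$ with non-vanishing speeds. Subtracting a steady state $Y^*$ and diagonalizing $F(Y^*(x))$ brings it to the form
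\begin{equation}\label{sys}
u_t+A(u,x)u_x+B(u,x)=0,\qquad u(t,x)\in\R^n .
\end{equation}
Throughout, $A$ and $B$ are of class $C^1$ for $u$ near $0$ and $x\in[0,L]$. Moreover $B(0,x)=0$, and $A(0,x)=\Lambda(x)$ is diagonal with distinct nonzero entries $\Lambda_i(x)$.

Set $d_i=L$ if $\Lambda_i>0$ and $d_i=0$ if $\Lambda_i<0$. The $i$-th wave enters the domain at $L-d_i$ and leaves it at $d_i$. For $U:[0,L]\to\R^n$ we write
\[
U_\inn=\big(U_i(L-d_i)\big)_{1\le i\le n},\qquad U_\out=\big(U_i(d_i)\big)_{1\le i\le n}.
\]
The boundary feedback is
\begin{equation}\label{bc}
u_\inn(t)=G(u_\out(t)),
\end{equation}
with $G$ of class $C^1$ and $G(0)=0$. A \emph{solution} on $[0,T]$ is a function in $C^1([0,T]\times[0,L];\R^n)$ satisfying \eqref{sys}--\eqref{bc}. We denote
\[
M(x)=\partial_uB(0,x),\qquad K=G'(0),
\]
and we use the norms $|y|=\max_i|y_i|$, $|U|_0=\max_x|U(x)|$ and $|U|_1=|U|_0+|U'|_0$.

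The eigenvalues of $\Lambda(x)$ are simple. By the implicit function theorem (see also \cite[Lemma 6.7]{BC}), there are $\eta_0>0$ and $C^1$ matrices $E(u,x)$ and $\lambda(u,x)$, defined for $|u|\le\eta_0$, with $E$ invertible, $\lambda$ diagonal, and
\begin{equation}\label{E}
EA=\lambda E,\qquad E(0,x)=I,\qquad \lambda(0,x)=\Lambda(x).
\end{equation}
We fix any such $E$, and take $\eta_0$ so small that each $\lambda_i$ has the sign of $\Lambda_i$.

An initial state $u^0\in C^1([0,L];\R^n)$ is \emph{compatible} if $u^0_\inn=G(u^0_\out)$ and $g_\inn=G'(u^0_\out)g_\out$, where $g=A(u^0,x)u^0_x+B(u^0,x)$. The following classical result is due to Li and Yu \cite{LY}; see \cite[Theorem 2.1]{BCH} for this formulation. We use it only to produce solutions.

\begin{thm}\label{wp}
There are $\eta_1,C_1>0$ such that each compatible $u^0$ with $|u^0|_1\le\eta_1$ is the initial state of a unique solution on $[0,1]$, and this solution satisfies $|u(t,\cdot)|_1\le C_1|u^0|_1$.
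\end{thm}

\section{Context and previous results}

\paragraph{Systems without source term}
When $B=0$, exponential stability for the $C^1$ norm holds if $\lVert\Delta K\Delta^{-1}\rVert_\infty<1$ for some positive diagonal matrix $\Delta$. This goes back to estimates along characteristics by Greenberg and Li \cite{GL} and Qin \cite{Q}. Coron and Bastin \cite{CB} gave a Lyapunov proof by $L^{2p}$ approximation. Coron and Nguyen \cite{CN} showed that stability for the $H^2$ norm does not imply stability for the $C^1$ norm. An $L^\infty$ result for entropy solutions of scalar laws coupled at the boundary was recently obtained in \cite{BCH26}.

\paragraph{Systems with a source term}
The closest work is \cite{H}, whose Theorems 3.1 and 3.2 we reprove; our references are to its arXiv version. The $2\times2$ case is studied further in \cite{H22}. The extension to boundary disturbances in \cite{BCH} again relies on $L^{2p}$ approximation and density. Sup norm estimates along characteristics are used for related problems with sources in \cite{FQY} (time-periodic solutions) and in \cite{Ba} (damping estimates on the line).

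\paragraph{Origin of the tools}
Barrier arguments for first order equations are classical and go back to Haar; see \cite{Sz}. Using time translates to show that $\lVert u_t\rVert$ decreases along a contracting flow is standard in semigroup theory \cite{Br}. For ordinary differential equations, weighted max norms of the state and of the velocity are obtained as Lyapunov functions from contraction in \cite{Co}. From \cite{H} we take the functional below, the idea of perturbing the weights to make the interior condition strict, and the idea of testing this condition on a narrow bump with suitably chosen signs. Our contribution is the way these tools are combined, together with the necessity of the boundary condition, for which we know no earlier reference for general $n$.

\paragraph{Definitions}
The steady state $0$ is \emph{exponentially stable for the $C^1$ norm} if there are $C,\gamma>0$ such that every compatible $u^0$ with $|u^0|_1$ small enough generates a unique solution for all $t\ge0$, and $|u(t,\cdot)|_1\le Ce^{-\gamma t}|u^0|_1$.

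\begin{defn}[\cite{H}]\label{def}
Given positive $f_1,\dots,f_n\in C^1([0,L])$, let
\[
V(U)=\max_{i,x}\sqrt{f_i}\,|U_i|+\max_{i,x}\sqrt{f_i}\,\Big|\Big(E(U,x)\big(A(U,x)U'+B(U,x)\big)\Big)_i\Big| .
\]
This functional is a \emph{basic $C^1$ Lyapunov function} if there are $\gamma,\eta>0$ such that, for every $T>0$ and every solution $u$ on $[0,T]$ with $|u(0,\cdot)|_1\le\eta$, the function $t\mapsto e^{\gamma t}V(u(t,\cdot))$ is nonincreasing.
\end{defn}

\section{Main results}

\begin{thm}\label{thm1}
Let $A$, $B$ and $G$ be of class $C^1$. Suppose that some positive functions $f_1,\dots,f_n\in C^1([0,L])$ satisfy, for every $i$, the two following conditions.
\begin{enumerate}
\item (Interior condition) On $[0,L]$,
\begin{equation}\label{int}
\Lambda_if_i'\le-2\Big(-M_{ii}f_i+\sum_{k\ne i}|M_{ik}|\frac{f_i^{3/2}}{\sqrt{f_k}}\Big).
\end{equation}
\item (Boundary condition)
\begin{equation}\label{bdy}
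\sum_{k=1}^n|K_{ik}|\sqrt{\frac{f_i(L-d_i)}{f_k(d_k)}}<1 .
\end{equation}
\end{enumerate}
Then \eqref{sys}--\eqref{bc} has a basic $C^1$ Lyapunov function, and $0$ is exponentially stable for the $C^1$ norm.
\end{thm}

\begin{rmk}\label{compare}
In \cite{H} the boundary condition involves a positive diagonal matrix $\Delta$ and the numbers
\[
\theta=\lVert\Delta K\Delta^{-1}\rVert_\infty=\max_i\sum_k|K_{ik}|\frac{\Delta_i}{\Delta_k},
\qquad
R=\frac{\min_i f_i(d_i)/\Delta_i^2}{\max_i f_i(L-d_i)/\Delta_i^2}.
\]
Since $f_i(L-d_i)/f_k(d_k)\le R^{-1}\Delta_i^2/\Delta_k^2$, the left-hand side of \eqref{bdy} is at most $\theta/\sqrt R$. So Theorem \ref{thm1} applies whenever $\theta^2<R$, which is the inequality used in the proof given in \cite{H}. The statement of \cite[Theorem 3.1]{H} reads $\theta<R$ instead. This implies $\theta^2<R$ except in the range $1<\sqrt R\le\theta<R$, and in that range the statement is false (see Section \ref{further}).
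\end{rmk}

The second result contains \cite[Theorem 3.2]{H}, where $A$ and $B$ are assumed to be $C^3$. It also shows that Theorem \ref{thm1} covers every system that has a basic $C^1$ Lyapunov function.

\begin{thm}\label{thm2}
Let $A$, $B$ and $G$ be of class $C^1$. If \eqref{sys}--\eqref{bc} has a basic $C^1$ Lyapunov function, then some positive $C^1$ functions $f_1,\dots,f_n$ satisfy \eqref{int} and \eqref{bdy}. In particular, \eqref{int} has a positive solution if and only if there is a feedback $G$ for which a basic $C^1$ Lyapunov function exists.
\end{thm}

\section{$C^1$ Lyapunov stability by a maximum principle}

We use the unknowns $\phi_i=f_i^{-1/2}$. Multiplying \eqref{int} by $-\frac12f_i^{-3/2}$ shows that the two conditions are linear in $\phi$:
\begin{gather}
(\cP\phi)_i:=\Lambda_i\phi_i'+M_{ii}\phi_i-\sum_{k\ne i}|M_{ik}|\phi_k\ge0,\label{int2}\\
\sum_k|K_{ik}|\phi_k(d_k)<\phi_i(L-d_i).\label{bdy2}
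\end{gather}
With $\nphi{U}=\max_{i,x}|U_i(x)|/\phi_i(x)$, we have along any solution
\begin{equation}\label{V}
V(u)=\nphi{u}+\nphi{E(u,\cdot)u_t}.
\end{equation}
We call a solution on $[0,T]$ \emph{$\delta$-small} if $|u(t,\cdot)|_1\le\delta$ for all $t\in[0,T]$. The first lemma says that the difference of two small solutions almost solves the linearized system.

\begin{lem}\label{lem1}
For every $\varepsilon>0$ there is $\delta\in(0,\eta_0]$ with the following property. If $u$ and $v$ are $\delta$-small solutions on any interval $[0,T]$, then $w=E(u,x)(v-u)$ is of class $C^1$ and, with $\lambda=\lambda(u,x)$,
\begin{equation}\label{lin}
|\lambda_i-\Lambda_i|\le\varepsilon,\qquad
|w_t+\lambda w_x+Mw|\le\varepsilon|w|,\qquad
|w_\inn-Kw_\out|\le\varepsilon|w(t,\cdot)|_0 .
\end{equation}
\end{lem}

\begin{proof}
Here $o(1)$ denotes matrices that tend to $0$ with $\delta$, uniformly in $t,x,T,u,v$. Clearly $\lambda=\Lambda+o(1)$. Let $z=v-u$. Subtracting the equations and using the mean value formula gives $z_\inn=(K+o(1))z_\out$ and
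\[
z_t+A(u,x)z_x=-\big(A(v,x)-A(u,x)\big)v_x-\big(B(v,x)-B(u,x)\big)=(-M+o(1))z .
\]
The matrix $\cE(t,x)=E(u(t,x),x)$ is $C^1$ and equals $I+o(1)$. Its derivatives $\cE_t$ and $\cE_x$ are $o(1)$, because $u_t,u_x=O(\delta)$ and $\partial_xE(0,x)=0$. By \eqref{E},
\[
w_t+\lambda w_x=\cE\big(z_t+A(u,x)z_x\big)+(\cE_t+\lambda\cE_x)z=(-M+o(1))z .
\]
Since $z=(I+o(1))w$, the estimates follow.
\end{proof}

\begin{lem}[Maximum principle]\label{lem2}
Let $\phi$ be a positive $C^1$ function satisfying \eqref{bdy2} and $(\cP\phi)_i>0$ on $[0,L]$ for all $i$. There are $\gamma>0$ and $\delta\in(0,\eta_0]$ such that, for any two $\delta$-small solutions $u,v$ on any interval $[0,T]$, the function $t\mapsto e^{\gamma t}\nphi{E(u,\cdot)(v-u)}$ is nonincreasing.
\end{lem}

\begin{proof}
Choose $\gamma,\varepsilon>0$ so small that, for all $i$,
\begin{equation}\label{margin}
(\cP\phi)_i>\gamma\phi_i+\varepsilon|\phi|_1,\qquad
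\sum_k|K_{ik}|\phi_k(d_k)+\varepsilon|\phi|_0<\phi_i(L-d_i).
\end{equation}
Let $\delta$ and $w$ be as in Lemma \ref{lem1}. Given $t_1<t_2$, let the maximum of $e^{\gamma t}|w_k(t,x)|/\phi_k(x)$ over all $k$ and all $(t,x)\in[t_1,t_2]\times[0,L]$ be attained at $k=i$ and $(t,x)=(t_0,x_0)$. It suffices to prove that this maximum is zero or that $t_0=t_1$. Suppose that neither holds. The estimates \eqref{lin} are homogeneous in $w$, so after multiplying $w$ by a nonzero constant we have
\[
w_i(t_0,x_0)=\phi_i(x_0),\qquad |w_k(t,x)|\le e^{-\gamma(t-t_0)}\phi_k(x)\ \text{ on the rectangle, for all }k.
\]

If $x_0=L-d_i$, the last estimate in \eqref{lin} gives
\[
\phi_i(L-d_i)\le\sum_k|K_{ik}|\phi_k(d_k)+\varepsilon|\phi|_0,
\]
which contradicts \eqref{margin}.

If $x_0\neq L-d_i$, evaluate $\lambda_i$ at $(t_0,x_0)$. The point $(t_0-s,x_0-s\lambda_i)$ lies in the rectangle for small $s\ge0$. On this segment, $w_i-e^{-\gamma(t-t_0)}\phi_i$ is nonpositive and vanishes at $s=0$. Hence, at $(t_0,x_0)$,
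\[
\lambda_i\phi_i'-\gamma\phi_i\le(\partial_t+\lambda_i\partial_x)w_i\le-M_{ii}\phi_i+\sum_{k\ne i}|M_{ik}|\phi_k+\varepsilon|\phi|_0,
\]
where the second inequality comes from \eqref{lin}. As $|\lambda_i-\Lambda_i|\le\varepsilon$, we get $(\cP\phi)_i\le\gamma\phi_i+\varepsilon|\phi|_1$ at $x_0$, which again contradicts \eqref{margin}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
The linear differential equation $\cP\psi=(1,\dots,1)$ has a $C^1$ solution on $[0,L]$, because its coefficients are continuous and the $\Lambda_i$ do not vanish. Replace $\phi$ by $\phi+\sigma\psi$ with $\sigma>0$ small. This preserves positivity and \eqref{bdy2}, and makes \eqref{int2} strict. Let $V$ be the functional with these new weights, and let $\gamma,\delta$ be given by Lemma \ref{lem2}.

Let $u$ be a $\delta$-small solution on $[0,T]$. Since $E(0,x)=I$, Lemma \ref{lem2} for the pair $(0,u)$ shows that $e^{\gamma t}\nphi{u}$ is nonincreasing. Since the system is autonomous, the lemma also applies on $[0,T-h]$ to the pair $(u,u(\cdot+h,\cdot))$, for $0<h<T$. Thus
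\[
t\mapsto e^{\gamma t}\Big\lVert E(u(t,\cdot),\cdot)\,\frac{u(t+h,\cdot)-u(t,\cdot)}{h}\Big\rVert_\phi
\]
is nonincreasing. As $h\to0$ the quotient tends to $u_t$ uniformly in $x$. So $e^{\gamma t}\nphi{E(u,\cdot)u_t}$ is nonincreasing on $[0,T)$, and on $[0,T]$ by continuity. By \eqref{V}, $e^{\gamma t}V(u)$ is nonincreasing.

It remains to check that solutions with small initial state are $\delta$-small. For $|U|_0\le\eta_0$, the matrices $E$, $A$ and their inverses are bounded and $B(U,x)=O(|U|)$. Hence $c^{-1}|U|_1\le V(U)\le c|U|_1$ for some constant $c\ge1$. As long as $u$ is $\delta$-small, we therefore have
\begin{equation}\label{decay}
|u(t,\cdot)|_1\le c^2e^{-\gamma t}|u(0,\cdot)|_1 .
\end{equation}
If $|u(0,\cdot)|_1\le\eta:=\delta/(2c^2)$, this rules out a first time at which $|u(t,\cdot)|_1=\delta$. So $V$ is a basic $C^1$ Lyapunov function. Finally, for compatible $u^0$ with $|u^0|_1\le\min(\eta,\eta_1/c^2)$, estimate \eqref{decay} lets us apply Theorem \ref{wp} on successive unit intervals. This gives exponential stability.
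\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Let $V$ be a basic $C^1$ Lyapunov function with weights $\phi$ and rate $\gamma$. We shall prove that, for every $i$,
\begin{equation}\label{nec}
(\cP\phi)_i\ge\gamma\phi_i,\qquad \sum_k|K_{ik}|\phi_k(d_k)\le\phi_i(L-d_i).
\end{equation}
This is enough. Indeed, $|x-d_i|$ is affine on $[0,L]$, and the functions $\phi_i+\sigma|x-d_i|$ then satisfy \eqref{int2} and \eqref{bdy2} for small $\sigma>0$. The last assertion of the theorem follows by applying Theorem \ref{thm1} with $G=0$.

\smallskip
\emph{Test solutions.}
Fix $0<\rho<\min_{k,x}|\Lambda_k(x)|$ and $\chi\in C_c^\infty((-\rho,\rho))$ with $-\frac12\le\chi'\le1=\chi'(0)$. For small $r>0$, set
\[
u^0_k(x)=-r^2a_k\frac{\phi_k(x)}{\Lambda_k(x)}\,\chi\Big(\frac{x-x_k}{r}\Big).
\]
The numbers $a_k\in[-1,1]$ and the points $x_k$ are chosen below, in such a way that $u^0$ has compact support in $(0,L)$. In particular $u^0$ is compatible. From now on, $O$ and $o$ refer to $r\to0$ and are uniform in $(t,x)$.

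We have $|u^0|_0=O(r^2)$ and $|u^0|_1=O(r)$. Theorem \ref{wp} gives a solution $u$ on $[0,1]$ with $|u(t,\cdot)|_1=O(r)$. Let $q=E(u,x)u_t$, so that $q=O(r)$ and $V(t):=V(u(t,\cdot))=\nphi{u}+\nphi{q}$. By \eqref{sys}, both $u_t(0,\cdot)$ and $q(0,\cdot)$ equal $-\Lambda u^0_x+O(r^2)$. In particular,
\begin{equation}\label{q0}
q_k(0,x)=r\,a_k\phi_k(x)\,\chi'\Big(\frac{x-x_k}{r}\Big)+O(r^2).
\end{equation}
Let $X$ be a $k$-characteristic, that is $\dot X=\lambda_k(u(s,X),X)$, which stays in $[0,L]$ for $0\le s\le t$, where $t<1$. Take $v=u(\cdot+h,\cdot)$ in Lemma \ref{lem1}; as $u$ is $O(r)$-small, we may take $\varepsilon=o(1)$. Integrate the $k$-th component of the second estimate in \eqref{lin} along $X$, divide by $h$ and let $h\to0$. This yields
\begin{equation}\label{char}
q_k(t,X(t))=q_k(0,X(0))-\int_0^t(Mq)_k(s,X(s))\,ds+t\,o(r).
\end{equation}

\smallskip
\emph{Interior condition.}
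Fix $i$, $x_0\in(0,L)$ and $a\in(0,1)$. Take $x_k=x_0$ for all $k$, $a_i=1$, and $a_k=-a\sgn M_{ik}(x_0)$ for $k\ne i$. By \eqref{q0}, for small $r$,
\[
\nphi{q(0,\cdot)}=\frac{q_i(0,y)}{\phi_i(y)}=r+O(r^2)
\]
at some point $y$ with $\chi'((y-x_0)/r)=1+O(r)$. Hence $|y-x_0|<\rho r$, and $q_k(0,y)=ra_k\phi_k(x_0)+O(r^2)$ for all $k$. Let $X$ be the $i$-characteristic starting at $y$. We have $\nphi{q(t,\cdot)}\ge q_i(t,X(t))/\phi_i(X(t))$, with equality at $t=0$. Therefore \eqref{char} gives
\begin{equation}\label{dini}
\liminf_{t\to0^+}\frac{\nphi{q(t,\cdot)}-\nphi{q(0,\cdot)}}{t}
\ge-\frac{r}{\phi_i(x_0)}\Big(\Lambda_i\phi_i'+M_{ii}\phi_i-a\sum_{k\ne i}|M_{ik}|\phi_k\Big)(x_0)+o(r).
\end{equation}
The other term of $V$ is negligible. Indeed, $\nphi{u^0}=|u_j^0(y')|/\phi_j(y')>0$ for some $j$ and some $y'\in(0,L)$. At $y'$ we have $\partial_xu^0_j=u_j^0\phi_j'/\phi_j=O(r^2)$, so $\partial_tu_j(0,y')=O(r^2)$. Since $\nphi{u(t,\cdot)}\ge|u_j(t,y')|/\phi_j(y')$, it follows that
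\begin{equation}\label{dini0}
\liminf_{t\to0^+}\frac{\nphi{u(t,\cdot)}-\nphi{u^0}}{t}\ge-Cr^2,
\end{equation}
with $C$ independent of $r$. On the other hand, Definition \ref{def} gives
\[
\limsup_{t\to0^+}\frac{V(t)-V(0)}{t}\le-\gamma V(0)=-\gamma r+O(r^2).
\]
Compare this with the sum of \eqref{dini} and \eqref{dini0}, divide by $r$, and let $r\to0$ and then $a\to1$. We obtain the first inequality of \eqref{nec} on $(0,L)$, and on $[0,L]$ by continuity.

\smallskip
\emph{Boundary condition.}
Fix $i$, and take $a_k=\sgn K_{ik}$ and $x_k=d_k-r\Lambda_k(d_k)$. By the choice of $\rho$, $u^0$ has compact support in $(0,L)$. Followed backwards from $(r,d_k)$, the $k$-characteristic stays in $[0,L]$, has speed $\Lambda_k(d_k)+O(r)$, and reaches $t=0$ at $x_k+O(r^2)$. By \eqref{q0} and \eqref{char}, $q_k(r,d_k)=ra_k\phi_k(d_k)+O(r^2)$. Differentiating \eqref{bc} in time and using $E=I+O(r)$, we find
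\[
q_i(r,L-d_i)=r\sum_k|K_{ik}|\phi_k(d_k)+o(r).
\]
But $q_i(r,L-d_i)/\phi_i(L-d_i)\le V(r)\le V(0)\le r+O(r^2)$. Dividing by $r$ and letting $r\to0$ gives the second inequality of \eqref{nec}.
\end{proof}

\section{Further details}\label{further}

We show that the inequality $\theta^2<R$ of Remark \ref{compare} cannot be replaced by $\theta<R$. Take any numbers with $1<\sqrt R\le\theta<R$, set $b=\frac12\ln R$, and consider on $[0,1]$ the scalar problem
\[
u_t+u_x+bu=0,\qquad u(t,0)=\theta\,u(t,1).
\]
The weight $f(x)=e^{2bx}$ satisfies \eqref{int} with equality, and $f(1)/f(0)=R>\theta$. So the hypotheses of \cite[Theorem 3.1]{H} hold as printed. However, with $\nu=\ln\theta-b\ge0$, the functions
\[
u(t,x)=\kappa\,e^{\nu(t-x)-bx},\qquad\kappa>0,
\]
are solutions with arbitrarily small initial state, and they do not decay. Hence the system is not exponentially stable and has no basic $C^1$ Lyapunov function. For this $f$, condition \eqref{bdy} reads $\theta<e^b$, which is the exact stability threshold.

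Theorems \ref{thm1} and \ref{thm2} together characterize, for each feedback $G$, the existence of a basic $C^1$ Lyapunov function. They do not assert that every exponentially stable system has one. The variants for the $C^p$ norms, $p\ge2$, stated in \cite[Section 5]{H} are not considered here.

\end{document}
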